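\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\CB}{C_{N,{\rm B}}}

\begin{document}

\title{Strict multifractality of linear polymers on critical percolation backbones\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear polymers in disordered media are studied as self-avoiding walks (SAWs) on the backbone of critical site percolation clusters on $\mathbb{Z}^d$. Enumerations have indicated that the moments of order $q$ of the number of $N$-step SAWs grow with different generalized coordination numbers $\mu_q$. We prove this for all positive orders in every dimension $d\ge2$: if $0<q<q'$, the normalized moment of order $q'$ exceeds that of order $q$ by a factor exponentially large in $N$. Every positive moment, however small its order, is dominated by an exponentially rare set of backbones. We also show that the growth rates approach the coordination number $\mu$ of the regular lattice as $q\to\infty$, which corrects the earlier estimate $1.9$ for the square lattice. The proof rests on an inequality by which a family of paths whose moments do not separate must survive an additional dilution.
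\end{abstract}

\maketitle

\section{Introduction}

The number of conformations available to a polymer in a porous medium varies enormously from place to place. The standard model for this effect is the self-avoiding walk (SAW) on a percolation cluster at the critical concentration $\pc$. Ordemann, Porto, Roman, Havlin, and Bunde~\cite{OPRHB} enumerated the number $\CB$ of $N$-step SAWs on cluster backbones in $d=2$ and $3$, and fitted its moments to
\begin{equation}\label{ansatz}
\langle \CB^q\rangle^{1/q}=A_q\,\mu_q^N N^{\gamma_q-1}.
\end{equation}
The fitted $\mu_q$ increased with $q$, which they interpreted as multifractality. Their data supported the relation $\mu_1=\pc\mu$ of Woo and Lee~\cite{WL}, where $\mu$ belongs to the regular lattice, and suggested $\mu_\infty\approx1.9$ on the square lattice.

The later evidence for this picture is also numerical. Fricke and Janke~\cite{FJ} reached $N=12\,800$ in $d=3$ and found a nearly log-normal distribution, as anticipated by Grassberger~\cite{Gr}. They noted that large deviations bias the sample averages, and disputed both Eq.~(\ref{ansatz}) and the value of $\mu_1$. (The multifractality studied in Ref.~\cite{BJ} concerns a different quantity, the probabilities with which sites are visited.) The closest rigorous results are due to Lacoin and treat supercritical bond percolation. He proved that the typical number of SAWs grows more slowly than the mean, in $d=2$ for all $p<1$~\cite{L1} and in sufficiently high dimensions near $\pc$~\cite{L2}. The planar proof separates the moment of order $1/2$ from the first moment. Such comparisons do not exclude that $\mu_q$ is constant on an interval $(0,q_0]$, which is what happens for polymers on trees at strong disorder~\cite{HS}.

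Here we ask ({\it i}\/) whether all positive moments have different growth rates, ({\it ii}\/) which backbones dominate them, and ({\it iii}\/) what happens as $q\to\infty$. We answer these questions rigorously in every $d\ge2$, without assuming Eq.~(\ref{ansatz}) or any scaling hypothesis.

Criticality alone cannot give the answer, since the backbone on a tree is a single path and $\mu_q=1$ for all $q$. We therefore use the smallest loops of the lattice. Some of them can be switched on and off, which changes the number of SAWs but not the connectivity of the rest of the cluster. We show that if two moments had the same growth rate, long SAWs would survive the removal of a small fraction of the bonds carrying these loops. At $\pc$ this is impossible.

Section~\ref{regular} recalls what we need about regular lattices. Section~\ref{backbone} states the theorem and derives it from two lemmas, which are proved in Appendices~\ref{appA} and~\ref{appB}. Section~\ref{conclusion} discusses what remains open.

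\section{SAWs on regular lattices reviewed}\label{regular}

We write $|x|$ and $\|x\|$ for the $\ell^1$ and maximum norms on $\mathbb{Z}^d$, put $\Lambda_n=\{x:\|x\|\le n\}$, and call $x_1$ the height of $x$. The positive constants $c,c_1,K,K_1,\dots$ depend only on $d$.

\subsection{Total number of SAWs and of bridges}

The number $C_N$ of $N$-step SAWs from the origin satisfies $C_N^{1/N}\to\mu$, with $d\le\mu\le2d-1$~\cite{MS}. A {\it bridge} is a SAW whose first site has the least height and whose last site has the greatest height along the walk, ties being allowed. Hammersley and Welsh~\cite{HW,MS} showed that at least $\mu^ne^{-K_1\sqrt n}$ bridges with $n$ sites start at the origin.

\subsection{Decomposition into bridges}\label{decomp}

We also use their decomposition, in a form with disjoint pieces. Suppose a SAW with $n$ sites starts at its least or greatest height. Split off the initial block that ends with the last visit to the opposite extreme height. This block is a bridge or a reversed bridge. The remainder again starts at one of its own extreme heights, and its height span is strictly smaller. Iteration gives blocks of distinct spans, so $k$ blocks contain at least $1+\dots+k$ sites, and $k\le\sqrt{2n}$.

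An arbitrary $N$-step SAW is first cut just after its last lowest site. The construction applies to the second part and to the reversal of the first. The walk thus consists of at most $2\sqrt{N+1}$ site-disjoint blocks, each a bridge or a reversed bridge. Its {\it skeleton} is the list of the sizes and end sites of these blocks. Walks from the origin have at most $e^{O(\sqrt N\ln N)}$ skeletons.

\section{SAWs on the backbone of the incipient percolation cluster}\label{backbone}

Each site is open independently with probability $\pc$, and $\PP,\E$ refer to this measure. We use the ensemble of Ref.~\cite{OPRHB}. The cluster of the seed $S=0$ is grown up to chemical distance $\ell$, conditioned on its last shell being nonempty. A site $A$ is chosen uniformly in that shell. The backbone is the union of all SAWs from $S$ to $A$ in the grown cluster, $\CB$ counts the $N$-step SAWs from $S$ on the backbone, and $\langle\cdot\rangle$ is the average over backbones. We allow any $N<\ell\le e^{o(N)}$, for example $\ell=20N$, and define
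\[
\mu_q(N)=\langle\CB^q\rangle^{1/(qN)}.
\]
Let $Z_N(x)$ count all open $N$-step SAWs from $x$, and let $Z_N=Z_N(0)$. Then $1\le\CB\le Z_N\le C_N$.

Two classical facts about percolation are used. First, for $p<\pc$ the probability of a connection from $0$ to distance $n$ decays exponentially in $n$~\cite{Me,AB}. Hence the following correlation length is finite for $p<\pc$. Let $L(p)$ be the least integer $L>5d$ such that, at concentration $p$, an open path crosses the shell $\{2L\le\|x\|\le3L\}$ with probability at most
\[
\delta=(4ed^2)^{-11^d}.
\]
Second, at $\pc$ one has $\sum_{\|x\|=n}\PP(0\text{ is joined to }x\text{ inside }\Lambda_n)\ge c$ for all $n\ge1$~\cite{Ha,DT}. Take the largest term and view the connection from $x$. By symmetry,
\begin{equation}\label{arm}
\PP\big(0\text{ is joined to height }n\text{ inside }\{y_1\ge0\}\big)\ge c\,n^{1-d}.
\end{equation}

\begin{theorem}\label{main}
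Let $d\ge2$. There are $c,K>0$ such that the following holds, with
\[
h(q)=\tfrac1{12}\,L\big(\pc-c\min\{q,1\}^2\big)^{-d}>0 .
\]

(a) For $0<q\le1$ the limit $\mu_q=\lim_N\mu_q(N)$ exists and equals $\lim_N(\E Z_N^q)^{1/(qN)}$. In particular $\mu_1=\pc\mu$.

(b) For all $0<q<q'$,
\begin{equation}\label{strict}
\liminf_{N\to\infty}\ \ln\frac{\mu_{q'}(N)}{\mu_q(N)}\ \ge\ h(q)\Big(\frac1q-\frac1{q'}\Big)>0 .
\end{equation}

(c) For every $q>0$ there is a set $\mathcal R_q$ of backbones, of probability at most $e^{-h(q)N/2}$, which carries all but a fraction $e^{-h(q)N/4+o(N)}$ of $\langle\CB^q\rangle$.

(d) For $q\ge1$,
\begin{equation}\label{large}
\mu\,e^{-Kq^{-1/(2d-1)}}\le\liminf_{N\to\infty}\mu_q(N)\le\limsup_{N\to\infty}\mu_q(N)\le\mu\,\pc^{1/q}.
\end{equation}
\end{theorem}

Parts (b) and (c) are the main result. The value of the first moment is well known for the unconditioned count $Z_N$, and (a) transfers it to the backbone. Since $\mu_q(N)$ is nondecreasing in $q$, part (b) also separates every positive order from every order $q\le0$, including the logarithmic average at $q=0$.

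\subsection{Generalized coordination numbers: Existence and high moments}

Let $B_n(x)$ count the open bridges with $n$ sites from $0$ to $x$, and put $b_n(q)=\max_x\E B_n(x)^q$. Two bridges joined by an upward step form a bridge and occupy disjoint slabs. Therefore $b_{n+m}\ge b_nb_m$ for every $q>0$, and
\[
\beta(q)=\lim_n n^{-1}\ln b_n(q)=\sup_n n^{-1}\ln b_n(q).
\]
We claim that, for every $q>0$,
\begin{equation}\label{sandwich}
e^{-o(N)}\,b_{N+1}(q)\le\langle\CB^q\rangle\le e^{o(N)}\,\E Z_N^q .
\end{equation}
The upper bound holds because, by Eq.~(\ref{arm}), the last shell is nonempty with probability at least $c\ell^{1-d}$.

For the lower bound, take $x$ attaining $b_{N+1}(q)$. Require an open path from $x+e_1$ to height $x_1+1+\ell$ inside $\{y_1>x_1\}$. This event is independent of $B_{N+1}(x)$ and has probability at least $c\ell^{1-d}$. If $B_{N+1}(x)>0$, the chemical distance from $S$ is at most $N+1\le\ell$ at the start of this path and exceeds $\ell$ at its end. Let $A'$ be its first site at chemical distance $\ell$. Every bridge counted by $B_{N+1}(x)$ extends to a SAW from $S$ to $A'$ in the grown cluster. The choice $A=A'$ has probability at least $(2\ell+1)^{-d}$ and gives $\CB\ge B_{N+1}(x)$. This proves Eq.~(\ref{sandwich}).

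For $q\le1$ the two sides of Eq.~(\ref{sandwich}) have the same growth rate. To see this we split the sites one at a time, as van den Berg and Kesten do~\cite{BK}. Fix a skeleton with block sizes $n_1,\dots,n_k$. Given site configurations $\omega^1,\dots,\omega^k$, let $X$ count the SAWs with this skeleton whose $j$th block is open in $\omega^j$ for each $j$. A site $y$ lies in at most one block of a walk. Hence $X=\alpha+\sum_j\alpha_j\omega^j_y$, with nonnegative coefficients that do not involve the variables at $y$. By concavity,
\[
\E\Big(\alpha+\sum_j\alpha_j\,\omega_y\Big)^q\le\E\Big(\alpha+\sum_j\alpha_j\,\omega^j_y\Big)^q
\]
when the $\omega^j_y$ are independent copies of $\omega_y$. Replacing identical configurations by independent ones, site by site, can thus only increase $\E X^q$. For independent configurations, $\E X^q\le\prod_jb_{n_j}(q)\le e^{(N+1)\beta(q)}$. We sum over skeletons using the subadditivity of $x\mapsto x^q$, and obtain $\E Z_N^q\le e^{N\beta(q)+o(N)}$. Together with Eq.~(\ref{sandwich}) and $\E Z_N=\pc^{N+1}C_N$, this proves (a).

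For $q\ge1$ we have $\E Z_N^q\le C_N^{q-1}\E Z_N=C_N^q\pc^{N+1}$, which gives the upper bound in (d). By Sec.~\ref{regular}, some endpoint is shared by at least $\mu^ne^{-K_2\sqrt n}$ lattice bridges with $n$ sites. They are all open when $\Lambda_{n-1}$ is open, so
\[
\beta(q)/q\ge\ln\mu-K_2n^{-1/2}-2^dn^{d-1}q^{-1}\ln(1/\pc).
\]
The choice $n=\lceil q^{2/(2d-1)}\rceil$ and Eq.~(\ref{sandwich}) complete the proof of (d).

\subsection{Separating entropy from connectivity}\label{switches}

A {\it frame} $f$ is a unit square of the lattice with one side singled out as its {\it base}. The two corners off the base form its {\it pocket}. The neighbors of the pocket that are not corners of the square form its {\it rim}. In $d=2$ the picture is
\[
\begin{array}{cccc}&\times&\times&\\ \times&\circ&\circ&\times\\ &\bullet&\bullet&\end{array}
\qquad(\bullet\ \text{base},\quad\circ\ \text{pocket},\quad\times\ \text{rim}).
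\]
The set $V(f)$ of corners and rim sites has $\ell^1$ diameter $3$. Give every frame an independent fair coin. A frame $f$ is {\it selected} if its coin shows heads and the coins of all other frames $f'$ with $V(f')\cap V(f)\ne\emptyset$ show tails. Selected frames have disjoint sets $V(f)$.

A {\it switch} is a selected frame whose base sites are open, whose rim is closed, and whose two pocket sites are in the same state. We put $\xi_f=1$ if they are open and $\xi_f=0$ otherwise. Let $\eta$ consist of the coins, the set of switches, and the states of all sites outside the pockets of switches. Because the sets $V(f)$ are disjoint, the $\xi_f$ are independent given $\eta$, and each equals $1$ with probability
\[
\rho=\frac{\pc^2}{\pc^2+(1-\pc)^2}.
\]
An open pocket offers a detour around the base bond that is two steps longer, and it creates no other connection.

The first lemma converts the fluctuations caused by the $\xi_f$ into a statement about dilution. It does not involve the lattice. We write $\xi(F)=\sum_{f\in F}\xi_f$.

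\begin{lemma}\label{lemA}
Let $\Gamma$ be a finite set, and attach to each $w\in\Gamma$ a weight $g_w>0$ and a finite set $F_w$. Let the $\xi_f\in\{0,1\}$ be independent with mean $\rho\in(0,1)$. For $\lambda>1$ and $0<a\le1$ put
\[
G=\sum_{w\in\Gamma}g_w\lambda^{\xi(F_w)},\qquad
t=\frac{\rho(1-\rho)(\lambda^a-1)^2}{(1-\rho+\rho\lambda)^2}.
\]
Mark the elements $f$ independently with probability $s\le t/(1+t)$. Then
\begin{equation}\label{key}
(\E G^a)^2\le\E G^{2a}\;\PP(\text{some }F_w\text{ contains no marked element}).
\end{equation}
\end{lemma}

The second lemma says that a critical cluster does not survive such a dilution. Mark every frame independently with probability $s$. Let $\mathcal H$ be the graph of open sites from which the base bond and the pocket of every marked switch have been removed.

\begin{lemma}\label{lemB}
There is $K_3$ such that, for $0<s\le1/2$, $L=L(\pc-s/K_3)$ and $n\ge(8L+1)^d$, the probability that $\mathcal H$ contains an $n$-step SAW from a given site is at most $e^{-n/L^d}$.
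\end{lemma}

\subsection{Total number of SAW configurations: Strict multifractality}

Fix $0<a\le1/2$ and $N\ge16$, and put $z=1/\mu_a\in[1/(2d),1]$. Call an open SAW {\it reduced} if it avoids the pockets of all switches. Let $\Gamma$ be the set of reduced SAWs that start at a site $x$ with $|x|\le2$ and have between $N/4$ and $N$ steps. For $w\in\Gamma$, let $|w|$ be its number of steps and $F_w$ the set of switches whose base bond it traverses. All of this is determined by $\eta$. Define
\[
G=\sum_{w\in\Gamma}z^{|w|}(1+z^2)^{\xi(F_w)} .
\]
Expanding the last factor amounts to choosing which of the available detours to take. So $G$ is a sum of $z^{\rm length}$ over distinct open SAWs of at most $3N$ steps.

Conversely, take an open $N$-step SAW from the origin. Deleting at most two sites at each end gives a walk whose ends lie outside the pockets of switches. This map is at most $K_4$-to-one. The trimmed walk can visit such a pocket only by making the whole detour, because the rim is closed. Replacing its detours by base bonds leaves a reduced walk with at least $(N-4)/3\ge N/4$ steps. The trimmed walk therefore occurs in $G$, with weight at least $z^N$. Hence
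\begin{equation}\label{compare}
K_4^{-1}z^NZ_N\le G\le\sum_{|x|\le2}\ \sum_{n\le3N}z^nZ_n(x).
\end{equation}
Using part (a), $2a\le1$ and $\mu_{2a}\ge\mu_a$, we obtain
\begin{equation}\label{moments}
\E G^a\ge e^{-o(N)},\qquad \E G^{2a}\le e^{o(N)}(\mu_{2a}/\mu_a)^{6aN}.
\end{equation}

Now apply Lemma~\ref{lemA} conditionally on $\eta$, with $\lambda=1+z^2$. Since $1+(2d)^{-2}\le\lambda\le2$ and $\lambda^a-1\ge a\ln\lambda$, we may take $s=c_1a^2\le1/2$. Let $\mathcal S$ be the event that some $F_w$ contains no marked switch. Averaging over $\eta$ with the Cauchy--Schwarz inequality gives
\[
\E G^a\le\E\sqrt{\E(G^{2a}\mid\eta)\,\PP(\mathcal S\mid\eta)}\le\sqrt{\E G^{2a}\;\PP(\mathcal S)} .
\]
On $\mathcal S$, the graph $\mathcal H$ contains a SAW of at least $N/4$ steps starting within distance $2$ of the origin. Lemma~\ref{lemB} gives $\PP(\mathcal S)\le5^de^{-N/(4L^d)}$ for large $N$, where $L=L(\pc-c_1a^2/K_3)$. Inserting Eq.~(\ref{moments}) and letting $N\to\infty$, we find $6a\ln(\mu_{2a}/\mu_a)\ge1/(4L^d)$. With $q=2a$ and $c=c_1/(4K_3)$, this reads
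\begin{equation}\label{gap}
q\ln(\mu_q/\mu_{q/2})\ge h(q),\qquad0<q\le1 .
\end{equation}

The passage to all orders is a convexity argument familiar from the theory of intermittency~\cite{CM}. The function $\phi_N(q)=N^{-1}\ln\langle\CB^q\rangle$ is convex, so $\Delta_N(q)=\phi_N(q)-2\phi_N(q/2)$ is nondecreasing in $q>0$. By Eq.~(\ref{gap}),
\begin{equation}\label{Delta}
\liminf_{N\to\infty}\Delta_N(q)\ge h(q)\qquad\text{for all }q>0 .
\end{equation}
For $q'>q$, convexity also gives $\phi_N(q')\ge\phi_N(q)+2(q'-q)[\phi_N(q)-\phi_N(q/2)]/q$. This is the same as
\[
\frac{\phi_N(q')}{q'}-\frac{\phi_N(q)}q\ge\Big(\frac1q-\frac1{q'}\Big)\Delta_N(q),
\]
and (b) follows.

For (c), let $\mathcal R_q=\{\CB^q\ge e^{h(q)N/2}\langle\CB^q\rangle\}$. Markov's inequality bounds its probability by $e^{-h(q)N/2}$. By Eq.~(\ref{Delta}), its complement contributes at most
\[
e^{h(q)N/4}\langle\CB^q\rangle^{1/2}\langle\CB^{q/2}\rangle\le e^{-h(q)N/4+o(N)}\langle\CB^q\rangle
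\]
to the moment of order $q$. This completes the proof of Theorem~\ref{main}.

Part (c) also yields an infinite hierarchy of dominating sets. The contribution of $\mathcal R_q$ to the moment of order $q''$ is at most $(2d)^{q''N}e^{-h(q)N/2}$. Since $\langle\CB^{q''}\rangle\ge1$, it is negligible once $0<q''<h(q)/(2\ln2d)$. There is thus a sequence $q_1>q_2>\dots>0$ whose moments are carried by the pairwise disjoint sets $\mathcal R_{q_k}\setminus\bigcup_{j<k}\mathcal R_{q_j}$.

\section{Concluding remarks}\label{conclusion}

We have proved that the positive moments of the number of SAWs on a critical backbone all grow at different exponential rates, in every $d\ge2$. Wherever Eq.~(\ref{ansatz}) holds with $q>0$, the $\mu_q$ are therefore strictly increasing. They tend to $\mu$, which on the square lattice is at least $2$ and numerically about $2.64$, rather than to $1.9$. By (c), direct sampling needs exponentially many backbones to encounter those that dominate any positive moment. This is a natural explanation for the low value found at large $q$ in Ref.~\cite{OPRHB} and for the bias reported in Ref.~\cite{FJ}.

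Several questions remain open. For $q>1$ we have not shown that $\mu_q(N)$ converges, and the theorem is stated so as not to need this. We have not separated two nonpositive orders from each other, and we make no claim about the exponents $\gamma_q$. Finally, a log-normal law would give a gap of order $q^2$ in Eq.~(\ref{gap}), and we do not expect our bound $h(q)$ to be sharp.

\appendix

\section{Fractional moments and survival under dilution}\label{appA}

We prove Lemma~\ref{lemA}. The proof plants a random path in the environment, as in the spine construction used by Lacoin~\cite{L2}, and ends with the usual second-moment criterion for percolation~\cite{BPP}. That small fluctuations go with nearly disjoint optimal paths is a theme of Chatterjee's work~\cite{Ch}. The new step is to draw the planted path from a law tilted by $G^a$. The same overlap sum then appears on both sides of a Cauchy--Schwarz inequality.

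We may assume $\Gamma\ne\emptyset$. Let $\nu_\xi(w)=g_w\lambda^{\xi(F_w)}/G(\xi)$, and consider the joint law
\[
Q(\xi,w)=\PP(\xi)\,G(\xi)^a\,\nu_\xi(w)/\E G^a .
\]
Let $\pi$ be the marginal law of $w$, and put
\[
M=\sum_{w,w'}\pi(w)\pi(w')(1+t)^{|F_w\cap F_{w'}|}.
\]

Fix $w$ and $f\in F_w$, and condition $Q$ on $w$ and on all variables except $\xi_f$. Let $G_0\le G_1$ be the two possible values of $G$. Since $a\le1$, the odds for $\xi_f=1$ are
\[
\frac{\rho\lambda}{1-\rho}\Big(\frac{G_1}{G_0}\Big)^{a-1}\le\frac{\rho\lambda}{1-\rho}.
\]
So $\xi_f=0$ has conditional probability at least $\rho_0=(1-\rho)/(1-\rho+\rho\lambda)$. Removing one factor at a time, we get for $F\subset F_w$ and $x\ge0$
\begin{equation}\label{zeros}
\E_Q\Big[\prod_{f\in F}\big(1+x(1-\xi_f)\big)\,\Big|\,w\Big]\ge(1+\rho_0x)^{|F|}.
\end{equation}

Choose $\varepsilon=\rho(\lambda^a-1)/(1-\rho+\rho\lambda)\in(0,1)$. It satisfies
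\begin{equation}\label{match}
\rho_0\,\varepsilon(\lambda^a-1)=\varepsilon^2(1-\rho)/\rho=t .
\end{equation}
Draw $\xi$ from $\PP$ and, independently, $w'$ from $\pi$. Obtain $\tilde\xi$ from $\xi$ by resetting each $\xi_f$ with $f\in F_{w'}$ to $1$, independently with probability $\varepsilon$. By concavity,
\[
G(\tilde\xi)^a=G(\xi)^a\Big[\sum_w\nu_\xi(w)\lambda^{\tilde\xi(F_w)-\xi(F_w)}\Big]^a
\ge G(\xi)^a\sum_w\nu_\xi(w)\lambda^{a[\tilde\xi(F_w)-\xi(F_w)]}.
\]
Averaging over the resettings turns the last power of $\lambda$ into
\[
\prod_{f\in F_w\cap F_{w'}}\big[1+\varepsilon(\lambda^a-1)(1-\xi_f)\big].
\]
Equations~(\ref{zeros}) and~(\ref{match}) then give
\begin{equation}\label{gain}
\E\,G(\tilde\xi)^a\ge M\,\E G^a .
\end{equation}

On the other hand, the law of $\tilde\xi$ has the density
\[
D(\xi)=\sum_{w'}\pi(w')\prod_{f\in F_{w'}}\Big(1+\varepsilon\,\frac{\xi_f-\rho}{\rho}\Big)
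\]
with respect to $\PP$. Each factor has mean $1$ and, by Eq.~(\ref{match}), variance $t$. Hence $\E D^2=M$, and
\[
\E\,G(\tilde\xi)^a=\E[G^aD]\le(M\,\E G^{2a})^{1/2}.
\]
Comparison with Eq.~(\ref{gain}) yields
\begin{equation}\label{overlap}
M\le\E G^{2a}/(\E G^a)^2 .
\end{equation}

Finally, let $W=\sum_w\pi(w)(1-s)^{-|F_w|}\,\mathbf 1\{F_w\text{ is unmarked}\}$. Then $\E W=1$, and $\E W^2\le M$ because $(1-s)^{-1}\le1+t$. Thus $\PP(W>0)\ge1/M$. With Eq.~(\ref{overlap}) this proves Eq.~(\ref{key}).

\section{Dilution of the switches}\label{appB}

We prove Lemma~\ref{lemB} by the method of Aizenman and Grimmett~\cite{AG}. Balister, Bollob\'as, and Riordan~\cite{BBR} found a gap in the geometric part of that method for site percolation. We borrow their use of $\ell^1$ balls and give the local construction in full.

Let $r=5d$ and $L>r$. Let $\mathcal E$ be the event that $\mathcal H$ contains a path inside $\Lambda_{4L}$ from $\Lambda_L$ to $\{\|y\|=4L\}$. Under $\PP_{p,s}$, the sites of $T=\{2L\le\|x\|\le3L\}$ are open with probability $p\in[\pc/2,\pc]$, all other sites are open with probability $\pc$, and marks have probability $s\le1/2$. Call a site or a frame {\it pivotal} if changing its state or its mark, respectively, changes whether $\mathcal E$ occurs. The event depends on finitely many variables and is decreasing in the marks. Hence
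\begin{equation}\label{russo}
\partial_p\PP_{p,s}(\mathcal E)\le\sum_{x\in T}\PP_{p,s}(x\text{ pivotal}),\qquad
-\partial_s\PP_{p,s}(\mathcal E)=\sum_f\PP_{p,s}(f\text{ pivotal}).
\end{equation}

{\it From a pivotal site to a pivotal frame.} Let $x\in T$ be pivotal. Let $U$ be the $\ell^1$ ball of radius $r$ around $x$, and let $\mathcal N$ be the set of frames for which $V(f)$ meets the concentric ball of radius $r+3$. We modify the configuration so that a frame of $\mathcal N$ becomes pivotal.

First remove the marks in $\mathcal N$ one at a time, following both states of $x$. If $\mathcal E$ begins to occur in the state where it failed, the frame just unmarked is pivotal, and we stop. Otherwise $x$ is still pivotal when all these marks are gone. From now on we change only sites of $U$ and coins of frames for which $V(f)$ meets $U$. This does not affect the status of any frame outside $\mathcal N$, so it alters $\mathcal H$ only by adding or deleting sites of $U$. In particular, $\mathcal E$ holds with $x$ open and fails with $x$ closed.

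With $x$ open, take a self-avoiding path realizing $\mathcal E$. It passes through $x$, and both of its ends lie outside $U$. Its first and last sites in $U$, called $u$ and $v$, are distinct and lie at distance $r$ from $x$. Close all of $U$ except $u$ and $v$. Then $\mathcal E$ fails, but $u$ is still joined to $\Lambda_L$ and $v$ to $\{\|y\|=4L\}$.

Use coordinates centered at $x$, and let $m$ be the coordinatewise median of $u$, $v$ and $0$. Let $\sigma$ be the path from $u$ to $m$ and on to $v$ which, in each of these two sections, adjusts the coordinates one after another. Every coordinate is monotone along $\sigma$. The norm $|y|$ decreases strictly from $u$ to $m$ and increases strictly from $m$ to $v$, and $m\ne u,v$. Open $\sigma$. Its interior sites have all their neighbors in $U$, and nonconsecutive sites of $\sigma$ are not adjacent. Therefore $\mathcal E$ now holds, and deleting any bond of $\sigma$ destroys it.

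Next we find a frame $f_0$ whose base is a bond of $\sigma$, whose pocket lies in $\{|y|\le r-1\}$, and whose pocket and rim avoid $\sigma$. There are two cases.

({\it i}\/) Suppose $m\ne0$. After a reflection, and after exchanging the names $u$ and $v$ if necessary, $0<u_i\le v_i$ for some $i$. Then $m_i=u_i$, so the first bond $(u,u')$ of $\sigma$ is perpendicular to $e_i$. Take it as the base, with pocket $\{u-e_i,u'-e_i\}$. The pocket sites have norms $r-1$ and $r-2$. The pocket and the rim have $y_i<u_i$, whereas $y_i\ge u_i$ on $\sigma$.

({\it ii}\/) Suppose $m=0$. Since $|u|=5d$, the section from $u$ to $0$ contains a straight run of at least five bonds, say parallel to $e_j$. Take its third bond as the base, with the pocket on any side. The base sites have norm at most $r-2$, so the pocket sites have norm at most $r-1$. The $j$th coordinates of the pocket and the rim lie strictly between those of the two ends of the run. By monotonicity, all sites of $\sigma$ with such a coordinate lie on the run. The pocket and the rim lie off its line.

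In both cases $V(f_0)\subset U$, and the pocket and the rim are closed. Set the coins so that $f_0$ is selected. Then $f_0$ is a switch, and marking it deletes a bond of $\sigma$. So $f_0$ is pivotal.

{\it Comparison with subcritical percolation.} The modification changes a bounded number of variables near $x$ and never adds a mark. It is therefore bounded-to-one, and it lowers the probability of a configuration by at most a constant factor, uniformly in $L$, $p$ and $s$. Each frame belongs to $\mathcal N$ for a bounded number of sites $x$. Equation~(\ref{russo}) gives
\[
\partial_p\PP_{p,s}(\mathcal E)\le-K_3\,\partial_s\PP_{p,s}(\mathcal E),
\]
where we may take $K_3\ge1/\pc$. Consequently $\PP_{\pc-\tau/K_3,\,s-\tau}(\mathcal E)$ is nondecreasing in $\tau\in[0,s]$. Without marks, $\mathcal E$ requires an open crossing of $T$. For $L=L(\pc-s/K_3)$ we conclude that
\[
\PP_{\pc,s}(\mathcal E)\le\PP_{\pc-s/K_3,\,0}(\mathcal E)\le\delta .
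\]

{\it From crossings to long walks.} Call $k\in\mathbb{Z}^d$ bad if the translate of $\mathcal E$ by $Lk$ occurs. This event depends only on the sites and frames in $Lk+\Lambda_{4L+6}\subset Lk+\Lambda_{5L}$. So the events are independent for points $k$ that are congruent modulo $11$.

A SAW in $\mathcal H$ with $n\ge(8L+1)^d$ steps fits in no translate of $\Lambda_{4L}$. Hence $k$ is bad whenever the walk meets the cube $Lk+[0,L)^d$. These $k$ contain a connected set of $j=\lceil n/L^d\rceil$ points that includes the index of the starting cube. There are at most $(2d)^{2j}$ such sets, and each has at least $j/11^d$ points in one residue class. The probability of such a walk is therefore at most
\[
(4d^2)^j\,\delta^{\,j/11^d}=e^{-j}\le e^{-n/L^d}.
\]
This proves Lemma~\ref{lemB}.

\end{document}
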